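# A short proof that the competitive ratio of Longest Queue Drop lies between 1.541 and e/(e−1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davydow and Nikolenko proved that the competitive ratio of Longest Queue Drop (LQD) lies in $[1.46929591,\ 1.683652]$. We give a short, self-contained proof that needs no computer and improves both ends, to $(1+\ln 2)/\ln 3=1.5411\ldots$ and $e/(e-1)=1.5819\ldots$. Both bounds hold however ties are broken.

## 1. Introduction

### The model

A shared-memory switch has an arbitrary finite number of queues, which share a buffer of $B\ge1$ packets. In each slot $t=1,2,\dots$ three things happen:

1. Packets arrive, each addressed to one queue.
2. The policy discards packets, new or stored, so that at most $B$ remain.
3. Every nonempty queue sends one packet.

An instance has finitely many packets, and the goal is to send as many as possible. We write $\mathrm{OPT}$ for the offline optimum.

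The policy LQD [9] discards one packet from a currently longest queue for as long as more than $B$ packets are present. A *run* of LQD is an execution with ties broken in any way, and $\mathrm{LQD}$ also denotes the number of packets it sends.

The competitive ratio under a given tie rule is the infimum of all $c$ for which there is a constant $C$ with $\mathrm{OPT}\le c\cdot \mathrm{LQD}+CB$ for all $B$ and all instances. Its supremum over tie rules is $\mathrm{CR}(\mathrm{LQD})$.

### Previous results

Hahne, Kesselman and Mansour [6], and Aiello, Kesselman and Mansour [1], proved $\sqrt2\le \mathrm{CR}(\mathrm{LQD})\le2$. Bochkov, Davydow, Gaevoy and Nikolenko [3] raised the lower bound to $1.44546086$. Antoniadis, Englert, Matsakis and Veselý [2] lowered the upper bound to $1.707$, and to $1.6918$ in the journal version. The best bounds we know of are due to Davydow and Nikolenko [5]:
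$$1.46929591\le \mathrm{CR}(\mathrm{LQD})\le 1.683652 .$$

Their lower bound is a computer evaluation of a numerically optimized instance with $7.5\cdot10^8$ queues. A coupling argument extends it to all non-clairvoyant tie rules. Their upper bound holds for every tie rule, with an additive $O(B)$ term. It imports the payment scheme of [2], repairs its aggregation step, solves a variational problem, and finishes with a case analysis certified by interval arithmetic.

### What is new

**Theorem.**

1. *There is a sequence of instances with $\mathrm{OPT}/B\to\infty$ on which every run of LQD satisfies*
$$\frac{\mathrm{OPT}}{\mathrm{LQD}}\ \ge\ \frac{1+\ln2}{\ln3}-o(1).$$
2. *On every instance, every run of LQD satisfies $\mathrm{OPT}\le\frac{e}{e-1}\,\mathrm{LQD}$.*

*Hence, under every tie rule, the competitive ratio of LQD lies strictly between $1.541$ and $1.582$.*

This implies both bounds of [5] in their full generality. The upper bound has no additive term. The lower-bound instances do not depend on the tie rule, so they also cover clairvoyant rules, and randomized rules against an oblivious adversary. Part 1 also shows that the ratio $3/2$ claimed in the withdrawn preprint [8] is false.

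The lower bound sums one inequality per queue. The upper bound puts a price on buffer space and then treats each queue separately. No external result is used.

Several ideas are borrowed:

- Queues that are flooded until they die, and an offline schedule that stocks each queue at its death, come from [1, 3, 6]. That many early deaths help was found in [5].
- The reduction to one busy period per queue, and the focus on a queue's last discard, come from [2].
- Pricing is Lagrangian duality, and the constant $e/(e-1)$ is familiar from online analyses such as [4, 7].

The new ingredients are the harmonic instance of Section 2 and the prices of Section 3.

### Notation

Write $z^+=\max(z,0)$. Let $x_q(t)$ be the length of LQD's queue $q$ in slot $t$, after the discards and before sending. If LQD discards a packet of $q$ in slot $t$, then
$$\sum_i x_i(t)=B\qquad\text{and}\qquad x_q(t)\ge\max_i x_i(t)-1. \tag{1}$$
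The inequality holds because $q$ was a longest queue just before its last discard in that slot.

## 2. The lower bound

We flood queue $j$ until time $K/j$. The offline schedule keeps each queue busy for about three times its flooding period. LQD, on average, manages less than twice.

Let $N\ge2$, and put
$$K=(N+1)!,\qquad B=\lceil(3\ln3-2)K\rceil+N,\qquad H=\sum_{j=1}^N\frac1j .$$
**The instance:** queue $j\in\{1,\dots,N\}$ receives $B$ packets in every slot $t\le d_j:=K/j$.

All constants in $O(\cdot)$ below are absolute. Note that $B=O(K)$ and $(N+1)H\le K$.

**The offline schedule.** Let $f_j=3K/(j+1)$, which is an integer larger than $d_j$. Queue $j$ accepts one packet in each slot $t<d_j$, and $f_j-d_j+1$ packets in slot $d_j$. It therefore sends $f_j$ packets.

In slot $t$, queue $j$ holds one packet if $j<K/t$. Otherwise it holds at most
$$1+(f_j-t)^+\le 1+\int_j^{j+1}\Big(\frac{3K}z-t\Big)^+dz$$
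packets. The total is at most
$$N+\int_{K/t}^{3K/t}\Big(\frac{3K}z-t\Big)\,dz=N+(3\ln3-2)K\le B .$$
So the schedule is feasible, and
$$\mathrm{OPT}\ge\sum_j f_j\ge 3K(H-1). \tag{2}$$

**LQD.** Fix any run, and let $n_i$ be the number of packets it sends from queue $i$. Set $n_i=x_i(t)=0$ for $i>N$. Fix $j\le N$ and consider slot $t=d_j$.

- A queue $i\ge j$ has sent at most $t-1$ packets and receives nothing later. So $x_i(t)\ge n_i-t+1$.
- A queue $i\le j$ has just received $B$ packets. Either it keeps them all or (1) applies to it. In both cases $x_i(t)\ge x_j(t)-1\ge n_j-t$.

The first $2j+1$ queues together hold at most $B$ packets, so
$$j\,n_j+\sum_{i=j+1}^{2j+1}n_i\ \le\ B+(2j+1)\frac Kj\ =\ B+2K+\frac Kj .$$
Divide by $j$ and sum over $j=1,\dots,N$. For $2\le i\le N$, the coefficient of $n_i$ on the left becomes
$$1+\sum_{j=\lfloor i/2\rfloor}^{i-1}\frac1j\ \ge\ 1+\ln\frac{i}{\lfloor i/2\rfloor}\ \ge\ 1+\ln2 .$$
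Since $n_1\le K+B=O(K)$ and $\sum_j j^{-2}<2$, we obtain
$$(1+\ln2)\,\mathrm{LQD}\le(B+2K)H+O(K)=3KH\ln3+O(K). \tag{3}$$
As $N\to\infty$ we have $H\to\infty$, so (2) and (3) prove part 1. ∎

## 3. The upper bound

Put $\lambda=1/(e-1)$. We must show that $\mathrm{OPT}-\mathrm{LQD}\le\lambda\cdot\mathrm{LQD}$.

For each time $u$ we will select a slot $g(u)\le u$ in which LQD's buffer is full but holds no queue long enough to last beyond $u$. In that slot, both schedules pay a rent $p_u$ for each stored packet. LQD pays at least as much rent as the offline schedule, so it suffices to compare profits net of rent. This can be done one queue at a time.

We first construct the rents. This step uses only the shape of the function $g$.

### 3.1 The prices

Unless stated otherwise, time indices range over $\{0,\dots,T\}$.

**Lemma.** *Let $g:\{0,\dots,T\}\to\{0,\dots,T\}$ be nondecreasing, with $g(u)\le u$. There are $p_0,\dots,p_T\ge0$ such that, with*
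$$Q_u(v)=\Big(1-\sum_{k\ge u:\ g(k)\le v}p_k\Big)^+,$$
*the following hold:*

**(a)** $\displaystyle\sum_{u:\ g(u)\le v\le u}p_u\le1$ *for every $v$;*

**(b)** $\displaystyle\sum_{u=b}^{a-1}p_u\,\big(u-g(u)\big)+\sum_{v\ge a}Q_a(v)\le\lambda\,\big(a-g(b)\big)$ *for all $b\le a$.*

In the application, $a$ is the time at which one of LQD's queues runs dry. The first sum in (b) accounts for the rent on that queue's backlog. The second accounts for the net value of what the offline schedule sends from it afterwards.

*Proof.* For $z\in[0,1]$ let
$$\psi(z)=\ln(1+z/\lambda),\qquad h(z)=(\lambda+z)\,\psi(z)-z .$$
By the choice of $\lambda$, the function $\psi$ increases from $0$ to $1$. Since $h'=\psi$ and $h(0)=0$, the function $h$ is convex and nonnegative. Also $h(1)=\lambda$.

Define $\Phi_u=\sum_v h(Q_u(v))$ and
$$F_u:=\Phi_u+\sum_{v\ge u}Q_u(v)-\lambda u
=\sum_v\big(\lambda+Q_u(v)\big)\Big(\psi(Q_u(v))-\mathbf 1_{v<u}\Big). \tag{4}$$

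*Choice of the prices.* We choose $p_T,p_{T-1},\dots,p_0$ in this order, starting from $Q_{T+1}\equiv1$. For any nonnegative prices, $Q_u(v)$ is nonincreasing in $v$, and
$$Q_u(v)=Q_{u+1}(v)=1\quad\text{if }v<g(u),\qquad
Q_u(v)=\big(Q_{u+1}(v)-p_u\big)^+\quad\text{if }v\ge g(u). \tag{5}$$

**Let $p_u$ be the least nonnegative number for which $F_u\le0$.**

The value $Q_{u+1}(u)$ qualifies: it makes $Q_u(v)=0$ for all $v\ge u$, and then no term on the right of (4) is positive. Since $F_u$ is continuous in $p_u$, the least value exists. Moreover $p_u\le Q_{u+1}(u)$, and $F_u=0$ whenever $p_u>0$.

*Proof of (a).* If the sum is nonzero, let $u$ be its least index with $p_u>0$. Since $v\le u$,
$$0<p_u\le Q_{u+1}(u)\le Q_{u+1}(v)=1-\sum_{k>u:\ g(k)\le v}p_k .$$
This is (a).

*Proof of (b).* We claim that
$$p_u\,\big(u-g(u)\big)\le\Phi_{u+1}-\Phi_u. \tag{6}$$
If $p_u=0$, both sides vanish. So assume $p_u>0$, and hence $F_u=0$.

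On the right of (4), the first factor is nonincreasing in $v$. The second factor is at most $0$ for $v<u$ and at least $0$ for $v\ge u$. Replacing the first factor by the positive constant $\lambda+Q_u(u)$ therefore decreases no term. This gives $\sum_v\psi(Q_u(v))\ge u$. The $g(u)$ terms with $v<g(u)$ equal $1$, so
$$\sum_{v\ge g(u)}\psi(Q_u(v))\ge u-g(u). \tag{7}$$

For $v\ge g(u)$, convexity gives
$$h(Q_{u+1}(v))-h(Q_u(v))\ \ge\ \big(Q_{u+1}(v)-Q_u(v)\big)\,\psi(Q_u(v))\ =\ p_u\,\psi(Q_u(v)).$$
The equality holds because, by (5), either the difference is $p_u$ or $Q_u(v)=0$. Summing over $v\ge g(u)$ and using (7) proves (6).

By (6), the left side of (b) is at most $\Phi_a-\Phi_b+\sum_{v\ge a}Q_a(v)$. Since $F_a\le0$, this is at most $\lambda a-\Phi_b$. Finally $\Phi_b\ge\lambda\,g(b)$, because $Q_b(v)=1$ for $v<g(b)$. ∎

### 3.2 Proof of part 2

Fix an instance and a run of LQD.

**One busy period per queue.** Whenever one of LQD's queues ends a slot empty, redirect all its later arrivals to a fresh queue. The same discards form a run of LQD on the new instance, with the same value.

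The optimum does not decrease. Indeed, take an optimal schedule that accepts only the packets it sends and serves each queue first-in first-out. Accept the same packets in the new instance. Each packet leaves no later than before, so the buffer bound still holds.

We may therefore work with the new instance, ignoring queues that receive nothing. Each queue $q$ has a first arrival slot $s_q$, and a first slot $a_q\ge s_q$ with $x_q(a_q)=0$. It receives nothing after $a_q$. Thus LQD sends from $q$ exactly in the slots $s_q,\dots,a_q-1$, and
$$\mathrm{LQD}=\sum_q(a_q-s_q).$$

**Charging rent.** Let $y_q(t)$ be the queue lengths of an optimal schedule just before sending, and set $x_q(0)=y_q(0)=0$. Let
$$\delta_q(t)=\min(y_q(t),1)-\min(x_q(t),1)$$
be its gain over LQD at queue $q$ in slot $t$. Let $T$ be a slot after the last arrival in which both buffers are empty.

Define $g(u)$ to be the last slot $t$ in which LQD discards a packet and
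$$t+\max_i x_i(t)-1\le u .$$
If there is no such slot, put $g(u)=0$. Then $g$ is nondecreasing and $g(u)\le u$. Take the prices $p_u$ from the Lemma.

In slot $g(u)$, either LQD's buffer is full or both buffers are empty. Hence $\mathrm{OPT}-\mathrm{LQD}\le\sum_qC_q$, where
$$C_q=\sum_v\delta_q(v)+\sum_up_u\,\big(x_q(g(u))-y_q(g(u))\big).$$
It remains to prove $C_q\le\lambda(a_q-s_q)$. Fix $q$ and drop the subscript.

**LQD discards nothing from $q$ after slot $g(a)$.** Suppose $d$ is the last slot with a discard from $q$. Then $s\le d\le a$, and the $x(d)$ packets that remain are all sent. By (1),
$$a\ge d+x(d)\ge d+\max_i x_i(d)-1 .$$
So $d\le g(a)$.

**Two bounds on $x(t)-y(t)$ at $t=g(u)$.**

- Let $u\ge a$. Then $t\ge g(a)$. From slot $t$ on, LQD sends its $x(t)$ packets and all later arrivals to $q$. The optimal schedule sends at most its $y(t)$ packets and those arrivals. Hence
$$x(t)-y(t)\le-\sum_{v\ge t}\delta(v).$$
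- Let $u<a$. By the definition of $g$,
$$x(t)-y(t)+\delta(t)=(x(t)-1)^+-(y(t)-1)^+\le u-t .$$
The left side is $0$ if $t<s$.

Substituting these bounds into $C$ gives
$$C\le\sum_{u<a:\ g(u)\ge s}p_u\,\big(u-g(u)\big)+\sum_vc(v)\,\delta(v),$$
where
$$c(v)=1-\sum_{u<a:\ g(u)=v}p_u-\sum_{u\ge a:\ g(u)\le v}p_u .$$

For $v<a$, every index $u$ occurring in $c(v)$ satisfies $g(u)\le v\le u$, so $c(v)\ge0$ by (a). Also $\delta(v)\le0$, because either LQD sends from $q$ in slot $v$ or nothing has arrived at $q$ yet. For $v\ge a$, we have $c(v)\le Q_a(v)$ and $\delta(v)\in\{0,1\}$. Therefore
$$C\le\sum_{u<a:\ g(u)\ge s}p_u\,\big(u-g(u)\big)+\sum_{v\ge a}Q_a(v)\,\delta(v). \tag{8}$$

If $g(a)\ge s$, let $b\le a$ be the least index with $g(b)\ge s$. Then (8) and (b) give
$$C\le\lambda\big(a-g(b)\big)\le\lambda(a-s).$$

If $g(a)<s$, the first sum in (8) is empty. Moreover LQD never discards from $q$, so $y\le x$ in every slot and the second sum vanishes. Thus $C\le0\le\lambda(a-s)$.

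Summing over all queues gives
$$\mathrm{OPT}\le(1+\lambda)\,\mathrm{LQD}=\frac e{e-1}\,\mathrm{LQD}. \qquad ∎$$

The exact value of $\mathrm{CR}(\mathrm{LQD})$ within $\big[\frac{1+\ln2}{\ln3},\ \frac e{e-1}\big]$ remains open.
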